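\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bQ}{\overline{\mathbb{Q}}}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bgam}{\boldsymbol{\gamma}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rp}{\mathrm{p}}
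\newcommand{\rev}{\mathrm{rev}}
\newcommand{\law}{\mathrm{Law}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Total variation limit of the geodesic in the directed landscape when the geodesic length goes to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the directed landscape geodesic from $(0,0)$ to $(0,1)$, given that its length equals or exceeds a large number $L$. Liu, Ma and Tripathi \cite{LMT} found the limiting law of its location and length at a single time within $O(L^{-3/2})$ of an endpoint. We prove that the whole path converges in total variation, at both endpoints jointly, to two independent copies of an exponentially tilted point-to-line geodesic with Brownian boundary data. On the critical scale the rate is $O(L^{-3/2})$. If the two time windows have total duration $\sigma\gg L^{-3/2}$, the total variation distance is asymptotic to $\sigma(1-\sigma)^{(1-\sigma)/\sigma}$, so convergence holds exactly when $\sigma\to0$. We also find the limit at interior times, which has stationary and exponentially mixing increments. These results follow from an explicit approximation of the law of the entire conditioned geodesic outside a gap of duration $O(L^{-3/2}\log L)$.
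\end{abstract}

\section{Introduction}

\subsection{Motivation and main results}

Let $\dL(x,s;y,t)$, $s<t$, be the directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV}, the scaling limit of planar last passage percolation. Almost surely it has exactly one geodesic from $(0,0)$ to $(0,1)$. We write $\pi(t)$ for the location of this geodesic at time $t$, and $\dL(t)=\dL(0,0;\pi(t),t)$ for the length it has gathered by then, with $\dL(0)=0$.

Suppose that $\dL(1)$ is conditioned to take a large value $L$. Liu \cite{Liu22} proved that $L^{1/4}\pi(t)$ and $L^{-1/4}(\dL(t)-tL)$ converge to independent Gaussian variables for each fixed $t\in(0,1)$. Liu and Wang \cite{LW} conjectured that the two processes converge to independent Brownian bridges, and Ganguly, Hegde and Zhang \cite{GHZ} proved the Brownian bridge limit of the location. The fine structure of the path lives on a much smaller scale. Put
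\begin{equation}
N=L^{3/2},\qquad \gamma(r)=\left(L\pi(r/N),\,L^{1/2}\dL(r/N)\right),\qquad \gamma^{\rev}(r)=\gamma(N)-\gamma(N-r),\qquad 0\le r\le N.
\end{equation}
The main theorem of Liu, Ma and Tripathi \cite[Theorem 1.1]{LMT} states that, for one fixed $t>0$, the conditional law of $\gamma(t)$ converges weakly. The limit has a density $\rp(h,x;t)$, given by a series of contour integrals, where $x$ is the location and $h$ the length. A companion statement holds at the other endpoint. As far as we know, this is the only limit theorem for the conditioned geodesic on this scale. It leaves open whether the path converges, what the limiting process is, and how far from the endpoints the approximation is valid. We answer these questions.

We treat several conditionings together. For $\varepsilon\in(0,\infty]$, let $\prob_L$ be the law of $\gamma$ given
\begin{equation}\label{eq:cond}
L\le \dL(1)<L+\varepsilon L^{-1/2}.
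\end{equation}
For $\varepsilon=0$, let $\prob_L$ be the weak limit of these laws as $\varepsilon\downarrow0$. This is the conditioning on $\dL(1)=L$, and we check in Section \ref{sec:exist} that the limit exists for every $L$. All of our statements are uniform in $\varepsilon\in[0,\infty]$. We write $\|\cdot\|$ for the total variation norm, so that the total variation distance between two laws is half the norm of their difference. Finally, set
\begin{equation}
\Lambda(\sigma)=\sigma(1-\sigma)^{(1-\sigma)/\sigma},\quad 0<\sigma<1,\qquad \Lambda(1)=1.
\end{equation}

\begin{thm}\label{thm:main}
Let $\Gamma$ and $\Gamma'$ be independent copies of the process in Definition \ref{def:limit}. For $s\ge1$ and $t\ge0$ with $s+t\le N$, let $D_L(s,t)$ be the total variation distance between the law of $(\gamma|_{[0,s]},\gamma^{\rev}|_{[0,t]})$ under $\prob_L$ and the law of $(\Gamma|_{[0,s]},\Gamma'|_{[0,t]})$.
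\begin{enumerate}[(1)]
\item There is an absolute constant $C$ such that $D_L(s,t)\le C(s+t)L^{-3/2}$.
\item As $s+t\to\infty$, uniformly in $L$,
\begin{equation}
D_L(s,t)=(1+o(1))\,\Lambda\left((s+t)L^{-3/2}\right).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
Part (1) gives convergence of the path near both endpoints, and shows that the two ends become independent. Shorter windows are covered by restriction. By part (2), convergence in total variation holds if and only if the windows occupy a vanishing fraction of the time. Since $\Lambda(\sigma)\sim\sigma/e$ as $\sigma\to0$, the bound in part (1) has the right order as soon as $s+t$ exceeds an absolute constant.
\end{rmk}

Theorem \ref{thm:main} comes from a result that also covers interior times and macroscopic windows. Fix $k\ge1$, and consider \emph{windows} $[s_j,s_j+t_j]$, $0\le j\le k$, with $s_0=0$, $t_0\ge1$, $t_j\ge0$ and $s_k+t_k=N$. They are separated by \emph{gaps} of durations $n_j=s_j-s_{j-1}-t_{j-1}>0$, $1\le j\le k$. Put
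\begin{equation}
T=\sum_{j=0}^k t_j,\qquad n=\sum_{j=1}^k n_j=N-T,\qquad m=\min_j n_j .
\end{equation}
The \emph{pieces} $\bgam=(\gamma_0,\dots,\gamma_k)$ of the geodesic are $\gamma_j(r)=\gamma(s_j+r)-\gamma(s_j)$ for $j<k$, and $\gamma_k(r)=\gamma^\rev(r)$, with $0\le r\le t_j$ in each case. Let $\Q_t$ and $\bQ_t$ be the laws on $[0,t]$ of the processes $\Gamma$ and $\bG$ of Definition \ref{def:limit}, and let
\begin{equation}
\Q=\Q_{t_0}\otimes\bQ_{t_1}\otimes\cdots\otimes\bQ_{t_{k-1}}\otimes\Q_{t_k}.
\end{equation}
Writing $\sum_j\gamma_j(t_j)=(X,H)$, we define two functions of the pieces,
\begin{equation}\label{eq:G}
\Delta=(2X,\,H-T),\qquad G=\frac Nn\exp\left(-\frac{|\Delta|^2}{2n}\right).
\end{equation}

\begin{thm}\label{thm:general}
There are constants $C,c>0$, depending only on $k$, such that the following hold under $\prob_L$.
\begin{enumerate}[(1)]
\item For every choice of windows,
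\begin{equation}\label{eq:general}
\left\|\law(\bgam)-G\cdot\Q\right\|\le C\left(\sqrt{\frac{T}{Nn}}+\frac Nn e^{-cm}\right).
\end{equation}
If $\varepsilon=\infty$, the same bound holds when we append the overshoot $L^{1/2}(\dL(1)-L)$ to $\bgam$, and an independent exponential variable of rate $2$ to $G\cdot\Q$.
\item The distance $D=\frac12\|\law(\bgam)-\Q\|$ satisfies $D\le C(T/N+e^{-cm})$. Moreover $D-\Lambda(T/N)\to0$ as $m\to\infty$, and $D/\Lambda(T/N)\to1$ if $T\to\infty$ and $m\ge C\log N$.
\end{enumerate}
\end{thm}

For $k=1$, the right side of \eqref{eq:general} tends to zero as $L\to\infty$ whenever $n\ge C'\log N$ with a large constant $C'$. Thus the entire geodesic, outside one gap of logarithmic duration, is asymptotically a pair of independent copies of $\Gamma$ reweighted by $G$. We do not know whether the factor $N/n$ in front of $e^{-cm}$ can be removed, and we do not identify the best constant $c$.

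The limiting processes have the following properties.

\begin{prop}\label{prop:limit}
\begin{enumerate}[(1)]
\item The measures $\Q_t$ and $\bQ_t$ of Definition \ref{def:limit} have mass one and are consistent in $t$.
\item The process $\bG$ has stationary increments, and $r\mapsto\bG(t)-\bG(t-r)$, $0\le r\le t$, has law $\bQ_t$.
\item The vector $\Gamma(t)$ has the density $\rp(h,x;t)$ of \cite[Definition 1.7]{LMT}.
\item There are absolute constants $C,c_1>0$ such that, for all $s,n,t>0$,
\begin{equation}\label{eq:mixing}
\left\|\law\left(\Gamma|_{[0,s]},\ \big(\Gamma(s+n+\cdot)-\Gamma(s+n)\big)|_{[0,t]}\right)-\Q_s\otimes\bQ_t\right\|\le Ce^{-c_1n}.
\end{equation}
The same bound holds with $\Gamma$ and $\Q_s$ replaced by $\bG$ and $\bQ_s$.
\end{enumerate}
\end{prop}

\subsection{Definition of the limiting processes}

Throughout the paper, Brownian motions have variance $2$ per unit time. Let $W(x)=B(x)-2|x|$, where $B$ is a two-sided Brownian motion with $B(0)=0$. The symbols $W^\pm,U,V$ denote copies of $W$, independent of each other and of $\dL$. To a geodesic $\pi$ on $[0,t]$ we attach its \emph{piece}, the continuous function $r\mapsto(\pi(r)-\pi(0),\dL(\pi(0),0;\pi(r),r))$.

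\begin{defn}\label{def:limit}
Let $t>0$, and let $F$ be a bounded measurable function on $C([0,t],\R^2)$.
\begin{enumerate}[(1)]
\item Let $Y^*=\max_y\{\dL(0,0;y,t)+W(y)\}$, with maximizer $y^*$. Let $\gamma^*$ be the piece of the geodesic from $(0,0)$ to $(y^*,t)$. We set
\begin{equation}
\Q_t[F]=\E\left[e^{2Y^*-2t/3}F(\gamma^*)\right].
\end{equation}
\item Let $Y^*=\max_{x,y}\{W^-(x)+\dL(x,0;y,t)+W^+(y)\}$, with maximizer $(x^*,y^*)$. Let $\gamma^*$ be the piece of the geodesic from $(x^*,0)$ to $(y^*,t)$. We set
\begin{equation}
\bQ_t[F]=\tfrac1{16}\,\E\left[e^{2Y^*-2t/3}F(\gamma^*);\ |x^*|\le1\right].
\end{equation}
\end{enumerate}
The continuous processes on $[0,\infty)$ determined by $(\Q_t)$ and $(\bQ_t)$ are denoted by $\Gamma$ and $\bG$.
\end{defn}

Here and below, maximizers and the geodesics joining them are almost surely unique. The reason is standard: at each rational time, the location of the optimizer maximizes a sum of two independent, locally Brownian functions.

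\subsection{Relations to earlier work}

By Proposition \ref{prop:limit} (3), the contour integral series of \cite{LMT} has the probabilistic representation
\begin{equation}
\iint F(x,h)\,\rp(h,x;t)\,\rd x\,\rd h=\E\left[e^{2Y^*-2t/3}F\big(y^*,\dL(0,0;y^*,t)\big)\right],
\end{equation}
in the notation of Definition \ref{def:limit} (1). The second density $\hat\rp$ of \cite{LMT} is obtained by subtracting the independent overshoot of Theorem \ref{thm:general} from the length. We use the formulas of \cite{LMT} only for this identification.

The function $W$ is the time zero profile of the upper tail field of Liu and Zhang \cite{LZ}, who credit this observation to Dauvergne. Its slopes $\pm2$ are those of the tent shape found by Ganguly and Hegde \cite{GH}. The identity $\E e^{2Y^*}=e^{2t/3}$ is a continuum version of an identity of Rains \cite{Rains}; see also \cite{EJS}. For recent results on the conditioned height function away from the geodesic, see \cite{BT,LLY}.

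Theorem \ref{thm:main} is a Gibbs conditioning principle. For sums of independent variables, the sharp total variation asymptotics are due to Diaconis and Freedman \cite{DF}, and we follow their pattern: $\Lambda(\sigma)$ is the distance between a planar Brownian motion and a planar Brownian bridge on $[0,\sigma]$. The increments of a geodesic are not independent, and a given stretch of it is not determined by the landscape during that stretch. Most of our work goes into overcoming this.

\subsection{Main idea of the proof and structure of the paper}

After rescaling, the conditioned length $Z$ is close to $N$, which is its typical value under the weight $e^{2Z}$. Under this weight we show that the landscape across a gap of duration $n$ is locally of the form $z+U(x)+V(y)$, with an explicit joint density and an error $e^{-cn}$. The idea of combining coalescence with the shift invariance of \cite{BGW} to separate the two ends of a gap is taken from \cite{GHZ}. Once the gaps are additive, the optimization splits into one problem for each window. The densities of the gaps convolve exactly, and the result is close to a Gaussian. The density is also a martingale in the spatial radius on which $U$ and $V$ are revealed. Stopping this martingale gives the sharp rate, without logarithmic losses.

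Section \ref{sec:thm} derives the two theorems from a local limit theorem, Proposition \ref{prop:llt}, and from Proposition \ref{prop:limit}. Section \ref{sec:gap} studies a single gap. Proposition \ref{prop:llt} is proved in Section \ref{sec:llt}, and Proposition \ref{prop:limit} in Section \ref{sec:limit}. Constants $C,c>0$ depend at most on $k$, and may change from line to line.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:thm}

By scaling invariance, we may regard $\gamma$ as the piece of the geodesic from $(0,0)$ to $(0,N)$. With $Z=\dL(0,0;0,N)$, the event \eqref{eq:cond} becomes $Z-N\in J$, where $J=[0,\varepsilon)$. Put $\rho=\sqrt{T/(Nn)}$, and note that $\rho\ge1/N$. The following two statements are proved in Section \ref{sec:llt}. Their proofs treat $\Q$ as a finite measure, and do not use Proposition \ref{prop:limit}.

\begin{prop}\label{prop:llt}
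There is $C_0=C_0(k)$ with the following property. Assume that all $t_j>0$, $N\ge C_0$ and $m\ge C_0\log N$. If $F$ is measurable and $|F(\cdot,b)|\le\phi(b)$ for $b\in\R$, then
\begin{equation}\label{eq:llt}
\left|8\pi N\,\E\left[e^{2Z-2N/3}F(\bgam,Z-N)\right]-\int_\R\Q\left[G\,F(\cdot,b)\right]\rd b\right|\le C\rho\int_\R e^{|b|}\phi(b)\,\rd b .
\end{equation}
\end{prop}

\begin{lm}\label{lm:moments}
We have $\Q[|\Delta|^4]\le C(1+T)^2$ and $\Q[G]\le C$. The first bound also holds for a single piece with law $\Q_t$ or $\bQ_t$, for any $t>0$, with $T=t$.
\end{lm}

In proving \eqref{eq:general} we may make three reductions. First, $\varepsilon>0$, since the total variation norm is lower semicontinuous under weak convergence. Second, all $t_j>0$, since we can enlarge a degenerate window and then let the enlargement tend to zero. Third, $N$ is large, since $\Q[G]\le C$. We take $C_0$ large enough to serve for any number of gaps up to $k$.

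\subsection{Long gaps}\label{sec:long}

Assume $m\ge C_0\log N$. The GUE Tracy--Widom density at $a$ equals $(8\pi a)^{-1}e^{-\frac43a^{3/2}}(1+O(a^{-3/2}))$ as $a\to\infty$; see \cite{BBD} and \cite[(2.1)]{LMT}. Hence $Z-N$ has density $(8\pi N)^{-1}e^{-4N/3-2b}(1+O((1+b^2)/N))$ at $b\ge0$, and
\begin{equation}
8\pi Ne^{4N/3}\,\prob(Z-N\in J)=(1+O(1/N))\int_Je^{-2b}\,\rd b .
\end{equation}
Apply \eqref{eq:llt} to $F=F_0(\bgam,b)e^{-2b}\mathbf 1_J(b)$ with $|F_0|\le1$, and use $\int_Je^{-b}\rd b\le2\int_Je^{-2b}\rd b$. It follows that the conditional law of $(\bgam,Z-N)$ is within $C\rho$ of the product of $G\cdot\Q$ and the exponential law of rate $2$ conditioned on $J$. This proves Theorem \ref{thm:general} (1) for long gaps.

\subsection{Short gaps}

Now assume $m<C_0\log N$, and let $c\le1/(10C_0)$. We may assume $(N/n)e^{-cm}\le1$, since otherwise there is nothing to prove. Then $n\ge N^{9/10}$. Fill in every gap shorter than $C_0\log N$, merging the adjacent windows. At least one gap remains. Denote the objects of the new configuration by primes. By Section \ref{sec:long}, the law of the merged pieces is within $Cn^{-1/2}$ of $G'\cdot\Q'$.

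The original pieces are functions of the merged ones. By repeated use of Proposition \ref{prop:limit} (4), and of part (2) in the last window, their joint law under $\Q'$ is within $Ce^{-c_1m}$ of $\Q$.

The difference $\Delta'-\Delta$ is a sum of centered increments of $\Gamma$ or $\bG$ over the filled gaps. If such an increment belongs to $\bG$, or starts before time $1+\log N$, then its second moment is $O(\log N)$ by Lemma \ref{lm:moments}. Otherwise, by \eqref{eq:mixing}, its law is within $CN^{-c_1}$ of that of an increment of $\bG$. Therefore $\Q'(|\Delta'-\Delta|>N^{1/4})\le C(N^{-c_1}+N^{-1/5})$. From \eqref{eq:G},
\[
G\le\frac Nn,\qquad |G'-G|\le C\frac Nn\min\left\{1,\ \frac{\log N}{n}+\frac{|\Delta'-\Delta|}{\sqrt n}\right\}.
\]
Altogether, the left side of \eqref{eq:general} is at most $C(N/n)(N^{-1/5}+N^{-c_1}+e^{-c_1m})$. Since $1/N\le e^{-m/C_0}$, this is at most $C(N/n)e^{-cm}$ for small $c$. The overshoot is carried along as an extra coordinate. This completes the proof of Theorem \ref{thm:general} (1).

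\subsection{Asymptotics of the total variation distance}

Put $\sigma=T/N$ and $\mathcal E=|\Delta|^2/(2T)$. The law of $\mathcal E$ under $\Q$ depends only on the durations $t_j$. Given these durations and $\lambda>0$, apply \eqref{eq:general} with $k$ equal gaps of total duration $T/\lambda$, and compare total masses. This gives
\[
(1+\lambda)\,\Q\left[e^{-\lambda\mathcal E}\right]\to1\qquad\text{as }T\to\infty .
\]
So $\mathcal E$ converges in law to a standard exponential variable $\mathcal E_\infty$. Since $\Q[\mathcal E^2]\le C$, expectations of $1$-Lipschitz functions converge uniformly.

Fix $\alpha\in(0,1)$ and suppose $\sigma\le1-\alpha$. By \eqref{eq:general},
\begin{equation}\label{eq:D}
D=\tfrac12\Q\big[|G-1|\big]+O_\alpha\left(\frac{\sqrt T}{N}+e^{-cm}\right),\qquad G=\frac1{1-\sigma}\exp\left(-\frac{\sigma\mathcal E}{1-\sigma}\right).
\end{equation}
As a function of $\mathcal E$, the quantity $|G-1|/\sigma$ is $\alpha^{-2}$-Lipschitz, and is at most $1/\alpha$ at $\mathcal E=0$. Taking $\alpha=1/2$ gives $D\le C(\sigma+e^{-cm})$, which is trivial for $\sigma>1/2$. If $\mathcal E$ is replaced by $\mathcal E_\infty$, the first term in \eqref{eq:D} becomes the distance between the exponential laws with means $1$ and $1-\sigma$. This distance is
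\[
\max_{x\ge0}\left(e^{-x}-e^{-x/(1-\sigma)}\right)=\Lambda(\sigma)\ge\sigma/e .
\]
Hence $D=(1+o(1))\Lambda(\sigma)+O_\alpha(e^{-cm})$ as $T\to\infty$, uniformly over $\sigma\le1-\alpha$.

If $\sigma>1-\alpha$, shrink the windows until $\sigma=1-\alpha$. This does not increase $D$ or decrease $m$, and $\Lambda(1-\alpha)\to1$ as $\alpha\to0$. Theorem \ref{thm:general} (2) follows. When $k=1$ and $\sigma\le1-\alpha$, we have $m\ge\alpha N$, so the terms $e^{-cm}$ are negligible. This proves Theorem \ref{thm:main}.

\section{The directed landscape across one gap}\label{sec:gap}

In this section $n\ge1$ is an arbitrary duration.

\subsection{Known results}

We use the basic properties of $\dL$ from \cite{DOV}: independence over disjoint time intervals, metric composition, the symmetries of \cite[Lemma 10.2]{DOV}, and the quadrangle inequality
\[
\dL(x,s;y,t)+\dL(x',s;y',t)\ge\dL(x,s;y',t)+\dL(x',s;y,t),\qquad x\le x',\ y\le y'.
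\]
Let $\mathcal A_1>\mathcal A_2>\cdots$ be the stationary Airy line ensemble, and put $A_j(x)=n^{1/3}\mathcal A_j(n^{-2/3}x)-x^2/n$. Then $A_1$ has the law of $\dL(0,0;\cdot,n)$. We need five further facts.

\begin{enumerate}[(F1)]
\item \emph{Gibbs property} \cite{CH}. Given $A_1$ outside an interval and all other lines, $A_1$ inside the interval is a Brownian bridge conditioned to stay above $A_2$.

\item \emph{Determinantal structure} \cite{PS}. Let $\sh_\nu(a)=(4\pi\nu)^{-1/2}e^{-a^2/(4\nu)}$. The ensemble $(A_j)$ is determinantal with kernel $K(x,a;y,b)-\mathbf 1_{x>y}\sh_{x-y}(a-b)$. This is the extended Airy kernel after a change of variables and a conjugation. For $|x|,|y|\le n/8$,
\begin{equation}\label{eq:K}
K(x,a;y,b)=\iint\frac{e^{n(u^3+v^3)/3+xu^2-yv^2-ua-vb}}{u+v}\,\frac{\rd u\,\rd v}{(2\pi\ri)^2},
\end{equation}
where both contours are the line $\theta/2+\ri\R$, for any $\theta\in[\frac12,5]$. Taking absolute values gives
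\begin{equation}\label{eq:Kbound}
|K(x,a;y,b)|\le Cn^{-1}e^{n\theta^3/12+(x-y)\theta^2/4-\theta(a+b)/2}.
\end{equation}

\item \emph{Oscillation} \cite[Corollary 1.3]{Wu}. For every $j$ and every bounded interval $I$, the oscillation of $A_j(x)+x^2/n$ on $I$ exceeds $a\sqrt{|I|}$ with probability at most $Ce^{-ca^2}$.

\item \emph{Shift invariance} \cite[Theorem 1.4]{BGW}. If $x_1\ge\cdots\ge x_\ell$ and $y_1\le\cdots\le y_\ell$, then $(\dL(x_i,0;y_i,n))_{i\le \ell}$ has the law of $(A_1(y_i-x_i))_{i\le \ell}$.

\item \emph{BK inequality.} Let $S$ and $S'$ be the lengths of two geodesics with fixed endpoints. Then
\[
\prob(S>a,\ S'>b,\ \text{the geodesics are disjoint})\le\prob(S>a)\,\prob(S'>b).
\]
Indeed, exponential last passage percolation converges to $\dL$ jointly with its geodesics \cite{DV}. In an almost sure coupling, on the event above, the approximating geodesics are eventually disjoint and have rescaled weights above $a$ and $b$. The claim follows from the discrete inequality \cite{BK,AGH} and Fatou's lemma.
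\end{enumerate}

\subsection{Moment and density bounds}

For $t>0$, put $\hat S_t(x,x')=\max\{\dL(x+y,0;x'+y',t):|y|,|y'|\le1\}$. Let $\delta\in(0,1/100)$ be an absolute constant. Its value will be chosen in Proposition \ref{prop:sheet}, whose proof does not use \eqref{eq:two} below.

\begin{lm}\label{lm:slab}
Let $\omega=x'-x$. For $\theta\in[1,4]$ and $a\in\R$,
\begin{align}
\E e^{\theta\hat S_t(x,x')}&\le\frac C{\sqrt{t+2}}\exp\left(\frac{t\theta^3}{12}-\frac{\theta\omega^2}{t+2}\right),\label{eq:mgf}\\
\prob\big(\hat S_t(x,x')\ge t+a\big)&\le\frac C{t+2}\exp\left(-\frac{4t}3-2a-\frac{|a|+|\omega|}{\sqrt{t+2}}\right).\label{eq:tail}
\end{align}
If $\max\{|x-y|,|x'-y'|\}\ge\delta t/2$, then
\begin{equation}\label{eq:two}
\E e^{\hat S_t(x,x')+\hat S_t(y,y')}\le Ce^{2t/3-ct}.
\end{equation}
\end{lm}

\begin{proof}
We extend the time interval, in the spirit of \cite[Lemma 3.4]{LMT}. Let $n=t+2$ and $S(x,x')=\dL(x,-1;x',t+1)$. By metric composition, $S(x,x')\ge\hat S_t(x,x')-\Xi$. Here $\Xi$ is determined by the landscape in the time intervals $[-1,0]$ and $[t,t+1]$, and its law does not depend on $x,x',t$. By independence, it suffices to prove the three bounds for $S$.

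The variable $S(x,x')$ has the law of $A_1(0)-\omega^2/n$. Integrating \eqref{eq:Kbound} gives
\begin{equation}\label{eq:A1}
\prob(A_1(0)\ge a)\le Cn^{-1}e^{n\theta^3/12-\theta a},\qquad \theta\in[\tfrac12,5].
\end{equation}
The choice $\theta=2\pm n^{-1/2}$ yields \eqref{eq:tail}. To get \eqref{eq:mgf}, use \eqref{eq:A1} with $\theta\pm\frac12n^{-1/2}$, according to the sign of $a-n\theta^2/4$, and integrate against $e^{\theta a}$.

If $|x-x'|$ or $|y-y'|$ is at least $\delta t/8$, then \eqref{eq:two} follows from \eqref{eq:mgf} and the Cauchy--Schwarz inequality. Otherwise $|x-y'|$ and $|y-x'|$ are both at least $\delta t/4$. When the geodesics for $S(x,x')$ and $S(y,y')$ meet, we have $S(x,x')+S(y,y')\le S(x,y')+S(y,x')$, and Cauchy--Schwarz applies again. By (F5), the event that they are disjoint contributes at most $\E e^{S(x,x')}\,\E e^{S(y,y')}\le Ce^{t/6}$.
\end{proof}

The next lemma lets us condition on arbitrarily short intervals of values. Let $f=\dL(0,0;\cdot,s)$ and $I=[x-\ell,x+\ell]$, and put
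\[
\xi_I=\tfrac12\big(f(x-\ell)+f(x+\ell)-f(x-\ell-1)-f(x+\ell+1)\big).
\]
By (F3), its $L^q$ norms satisfy $\|\xi_I\|_q\le C\sqrt q+(2\ell+1)/s$ for $q\ge1$.

\begin{lm}\label{lm:smooth}
Let $Y=\max_I(f+g)$, where $g$ is deterministic and continuous. Let $Y'$ be a nondecreasing measurable function of $f$. Then, for every $\phi\ge0$,
\begin{equation}\label{eq:smooth}
\E\left[e^{2Y}\phi(Y);\ Y'\ge Y\right]\le\E\left[|\xi_I|\,e^{Y+Y'}\right]\int_\R\phi(a)\,\rd a .
\end{equation}
\end{lm}

\begin{proof}
Let $\psi$ equal $1$ on $I$, vanish at distance at least $1$ from $I$, and be linear in between. For a Brownian bridge on the support of $\psi$, the variable $\xi_I$ is standard Gaussian and independent of $f-\xi_I\psi$. Embed $f$ in its line ensemble, and condition on $f-\xi_I\psi$ and on the second line. By (F1), $\xi_I$ is now a standard Gaussian conditioned to exceed some threshold. Viewed as functions of the value $v$ of $\xi_I$, we have $Y(v)=Y(0)+v$, and $Y'(v)$ is nondecreasing. Let $\varphi$ be the standard Gaussian density. If $Y'(v)\ge Y(v)$, then
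\[
e^{2Y(v)}\varphi(v)=e^{2Y(v)}\int_v^\infty u\varphi(u)\,\rd u\le\int_v^\infty|u|\,e^{Y(u)+Y'(u)}\varphi(u)\,\rd u .
\]
Multiply by $\phi(Y(v))$, integrate over $v$ above the threshold, and take expectations.
\end{proof}

\subsection{The gap kernel}

For $k\ge1$, $0\le r\le n/8$, $(w,\zeta)\in\R^2$ and $\eta=(\eta_+,\eta_-)\in\R^2$, define, with $p=2+\ri\lambda$,
\begin{equation}\label{eq:kappa}
\kappa^{(k)}_{n,r}(w,\zeta;\eta)=\frac14\int_\R\left(\frac2p\right)^{2k-1}e^{-(n/2-r)\lambda^2-\ri n\lambda^3/12-\ri\lambda(\zeta+\eta_+)}\,\sh_{np/4-r}(pw-\eta_-)\,\frac{\rd\lambda}{2\pi}.
\end{equation}
This function is real. For $|w|\le n/4$, writing $\sh$ as a Fourier integral gives
\begin{equation}\label{eq:kappa2}
\kappa^{(k)}_{n,r}(w,\zeta;\eta)=\frac14\iint_{\R^2}\mathsf a(\lambda,\mu)\,e^{-(n/2-r)(\lambda^2+\mu^2)-w\lambda\mu+\ri(\lambda,\mu)\cdot\chi}\,\frac{\rd\lambda\,\rd\mu}{(2\pi)^2},
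\end{equation}
where $\mathsf a=(2/p)^{2k-1}e^{-\ri n\lambda(\lambda^2+3\mu^2)/12}$ and $\chi=(-\zeta-\eta_+,\,2w-\eta_-)$. Substitute $u=1+\ri(\lambda+\mu)/2$ and $v=1+\ri(\lambda-\mu)/2$ in \eqref{eq:K}, and compare with \eqref{eq:kappa2}. For $|w|+2r\le n/8$ we find
\begin{equation}\label{eq:Kkappa}
K(w-2r,\,z+\eta_++\eta_--4r;\ w+2r,\,z+\eta_+-\eta_--4r)=e^{2n/3-2z}\,e^{4r-2\eta_+}\,\kappa^{(1)}_{n,r}(w,z-n;\eta).
\end{equation}
For $\bs\in\R^2$, put
\[
\sg_n(\bs)=\frac1{8\pi n}e^{-|\bs|^2/(2n)},\qquad \se_n(\bs)=n^{-2}(1+|\bs|)e^{-|\bs|/\sqrt n}.
\]
Since $|\nabla\sg_n|\le C\se_n$, we have
\begin{equation}\label{eq:shift}
\se_n(\bs+\bs')+|\sg_n(\bs+\bs')-\sg_n(\bs)|\le C(1+|\bs'|)^2e^{|\bs'|/\sqrt n}\,\se_n(\bs).
\end{equation}

\begin{lm}\label{lm:kernel}
\begin{enumerate}[(1)]
\item For $0\le\beta\le1/2$,
\[
\big|\kappa^{(k)}_{n,r}(w,\zeta;\eta)\big|\le\frac Cn\exp\left(n\beta^2-\beta|\zeta+\eta_+|-\frac{w^2}{2n}+\frac{5\eta_-^2}n\right).
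\]
In particular, its $L^1(\rd w\,\rd\zeta)$ norm is at most $Ce^{5\eta_-^2/n}$.
\item The integral of $\kappa^{(1)}_{n,r}(\cdot\,;\eta)$ over $\R^2$ is $1/8$, and $\kappa^{(k)}_{n,r}(\cdot\,;\eta)*\kappa^{(1)}_{n',r'}(\cdot\,;\eta')=\frac18\kappa^{(k+1)}_{n+n',r+r'}(\cdot\,;\eta+\eta')$.
\item If $|w|\le n/4$ and $\eta(r)$ is a planar Brownian motion, then $\kappa^{(k)}_{n,r}(w,\zeta;\eta(r))$, $0\le r\le n/8$, is a bounded martingale.
\item If $|w|\le n/4$ and $n\ge C$, then, with $\bs=(2w,\zeta)$,
\[
\big|\kappa^{(k)}_{n,r}(w,\zeta;\eta)-\sg_n(\bs)\big|\le C(1+r+|\eta|^2)\,e^{|\eta|/\sqrt n}\,\se_n(\bs).
\]
\end{enumerate}
\end{lm}

\begin{proof}
(1) Let $|\Re p-2|\le1/2$ and $\nu=np/4-r$. Then $\Re\nu\ge n/4$. Since $p=4(\nu+r)/n$, we have $\Re(p^2/\nu)\ge4\Re p/n$ and $|p/\nu|\le6/n$. Hence
\[
\Re\frac{(pw-\eta_-)^2}{4\nu}\ge\frac{w^2-3|w\eta_-|}n\ge\frac{w^2}{2n}-\frac{5\eta_-^2}n .
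\]
Move the contour in \eqref{eq:kappa} to $\Re p=2\pm\beta$, with the sign of $\zeta+\eta_+$. The exponential factor then has modulus at most $\exp(n\beta^2-\beta|\zeta+\eta_+|-n(\Re\lambda)^2/4)$, and the bound follows. For the $L^1$ norm, take $\beta=\frac12n^{-1/2}$.

(2) Formula \eqref{eq:kappa} is a Fourier integral in $\zeta$, so convolution in $\zeta$ multiplies the integrands. With $\nu'=n'p/4-r'$,
\[
\int_\R\sh_\nu(pw-\eta_-)\,\rd w=\frac1p,\qquad\int_\R\sh_\nu(pw'-\eta_-)\,\sh_{\nu'}(p(w-w')-\eta_-')\,\rd w'=\frac1p\,\sh_{\nu+\nu'}(pw-\eta_--\eta_-').
\]
These identities are clear for real $p$. They extend to $\Re p=2$ by analyticity and the estimate above. Both claims follow.

(3) In \eqref{eq:kappa2}, the dependence on $r$ and $\eta$ is through the factor $e^{r(\lambda^2+\mu^2)-\ri(\lambda\eta_++\mu\eta_-)}$, which is a martingale.

(4) Put $\ell^2=|\lambda|^2+|\mu|^2$. For real $\lambda,\mu$, the quadratic form in \eqref{eq:kappa2} is at least $n\ell^2/4$. If we replace it by $n(\lambda^2+\mu^2)/2$ and replace $\mathsf a$ by $1$, we get $\sg_n(\chi)$. We claim that the total error is at most
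\begin{equation}\label{eq:edge}
Cn^{-2}(1+r+|w|+|\chi|)\,e^{-|\chi|/\sqrt n}.
\end{equation}
Suppose $|\chi|\le\sqrt n$. The first replacement costs $C(r+|w|)n^{-2}$. Next, $\mathsf a-1$ is the sum of an odd function of size $O(\ell+n\ell^3)$ and a remainder of size $O(\ell^2+n^2\ell^6)$. The remainder contributes $O(n^{-2})$. The odd function is effectively integrated against $\sin((\lambda,\mu)\cdot\chi)=O(\ell|\chi|)$, so it contributes $O(n^{-2}|\chi|)$.

Suppose $|\chi|>\sqrt n$. Shift $(\lambda,\mu)$ by $\ri\chi/(|\chi|\sqrt n)$ in both integrals. For large $n$, the integrands then differ by at most $C(\ell+n\ell^3+(r+|w|)\ell^2)e^{-n\ell^2/8-|\chi|/\sqrt n}$. Integrating and using $n^{-3/2}\le n^{-2}|\chi|$ gives \eqref{eq:edge}.

Finally, $\chi$ differs from a rotation of $\bs$ by a vector of length $|\eta|$. So (4) follows from \eqref{eq:edge} and \eqref{eq:shift}.
\end{proof}

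\subsection{Approximation of the Airy sheet}

For the two processes $U,V$ and $r\ge0$, define $\eta(r)$ by
\begin{equation}\label{eq:eta}
\eta_+(r)+\eta_-(r)=U(r)+V(-r)+4r,\qquad \eta_+(r)-\eta_-(r)=U(-r)+V(r)+4r .
\end{equation}
This is a planar Brownian motion.

\begin{prop}\label{prop:sheet}
The following holds if $\delta$ is small enough. Let $R=\delta n$ and $|w|\le R$. Let $\sP$ be the law of $S(x,y)=\dL(x,0;w+y,n)$ on $[-R,R]^2$. Let $\sP^*$ be the image of the signed measure
\begin{equation}\label{eq:Pstar}
e^{2n/3-2z}\,\kappa^{(1)}_{n,R}(w,z-n;\eta(R))\,\rd z\,\prob(\rd U)\,\prob(\rd V)
\end{equation}
under the map $(z,U,V)\mapsto\big((x,y)\mapsto z+U(x)+V(y)\big)$. Then
\begin{equation}\label{eq:sheet}
\int e^{2\max S}\,\rd|\sP-\sP^*|\le Ce^{2n/3-cn}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the top line.} Put $\ell_\pm=w\pm2R$. Let $\mathfrak m$ be the measure on $C[\ell_-,\ell_+]$ under which the initial value is Lebesgue distributed and the increments are Brownian. We claim that
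\begin{equation}\label{eq:top}
\text{on }\{g:g(\ell_\pm)\ge0.9n\},\qquad\left\|\law(A_1)-K(\ell_-,g(\ell_-);\ell_+,g(\ell_+))\,\mathfrak m(\rd g)\right\|\le Ce^{-1.8n}.
\end{equation}
Let $\mathcal N(x)$ be the number of lines above $0.8n$ at $x\in[\ell_-,\ell_+]$. By (F2) and \eqref{eq:Kbound} with $\theta=2$,
\begin{equation}\label{eq:second}
\E[\mathcal N(x)(\mathcal N(x)-1)]\le Ce^{4n/3-3.2n}\le Ce^{-1.8n}.
\end{equation}
For the same reason, the intensity of the pairs $(A_i(\ell_-),A_j(\ell_+))$ at $(a,b)$ is
\[
\sh_{4R}(a-b)\,K(\ell_-,a;\ell_+,b)+O\big(e^{4n/3-2a-2b}\big).
\]
This intensity dominates the law of $(A_1(\ell_-),A_1(\ell_+))$. The excess mass on $[0.8n,\infty)^2$ is $\E[(\mathcal N(\ell_-)\mathcal N(\ell_+)-1)_+]$, which is at most $Ce^{-1.8n}$ by \eqref{eq:second}. This proves \eqref{eq:top} for the two endpoint values.

By \eqref{eq:second} and (F3), if $\delta$ is small, then $A_2$ exceeds $0.85n$ somewhere on $[\ell_-,\ell_+]$ with probability at most $Ce^{-1.8n}$. A Brownian bridge on this interval with endpoints above $0.9n$ reaches $0.85n$ with probability at most $e^{-(0.05n)^2/(4R)}\le e^{-2n}$. So (F1) gives \eqref{eq:top}.

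\emph{Step 2: the sheet.} Let $S^\circ(x,y)=S(x,-R)+S(-R,y)-S(-R,-R)$. By (F4), it has the law of
\[
g(w-R-x)+g(w+R+y)-g(w),\qquad g=A_1 .
\]
When $g$ is distributed according to $\mathfrak m$, this function equals $z+U(x)+V(y)$, where $z$ is Lebesgue distributed and $U,V$ are independent two-sided Brownian motions without drift. Moreover $g(\ell_\mp)=z+U(\pm R)+V(\mp R)$. By the Cameron--Martin formula, the weight $e^{4R-2\eta_+(R)}$ turns $U$ and $V$ into copies of $W$. In view of \eqref{eq:Kkappa}, the second measure in \eqref{eq:top} is therefore mapped to $\sP^*$.

The quadrangle inequality gives $S\ge S^\circ$. If the geodesics for $S(-R,-R)$ and $S(R,R)$ meet, then the quadrangle inequality is an equality for the whole square. It is then an equality for every subrectangle, and $S=S^\circ$. By (F5) and \eqref{eq:A1},
\[
\prob(S\ne S^\circ,\ \min S\ge0.9n)\le C\big(e^{2n/3-1.8n}\big)^2\le Ce^{-1.8n}.
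\]
Hence $|\sP-\sP^*|(\min S\ge0.9n)\le Ce^{-1.8n}$.

\emph{Step 3: the weight.} Let $z=S(0,0)$, and let $\Omega$ be the oscillation of $S$, so that $\max S\le z+\Omega$. We split the integral in \eqref{eq:sheet} into three regions.

On $\{\Omega\le10^{-4}n,\ |z-n|\le0.05n\}$ we have $0.9n\le S\le1.1n$. By Step 2, this region contributes at most $Ce^{2.2n-1.8n}=Ce^{0.4n}$. On the other two regions we bound $\sP$ and $|\sP^*|$ separately.

Consider $\{\Omega\le10^{-4}n,\ |z-n|>0.05n\}$. For $\sP$, use \eqref{eq:mgf} with $\theta=2\pm0.02$. For $|\sP^*|$, use Lemma \ref{lm:kernel} (1) with $\beta=0.02$, noting that $|\eta_\pm(R)|\le\Omega+4R\le2\cdot10^{-4}n$ for small $\delta$. In both cases the integral of $e^{2z}$ is at most $Ce^{2n/3-0.0005n}$, while $e^{2\Omega}\le e^{0.0002n}$.

Finally, consider $\{\Omega>10^{-4}n\}$. By the quadrangle inequality, $\Omega$ is at most the sum of the oscillations of $S$ along the four sides of the square. So (F3) gives $\E[e^{4\Omega};\Omega>10^{-4}n]\le Ce^{-20n}$ for small $\delta$. The same bound holds for the oscillation of $U(x)+V(y)$. Now apply the Cauchy--Schwarz inequality. For $\sP$ we use $\E e^{4z}\le Ce^{16n/3}$. For $|\sP^*|$ we use $\int|\kappa^{(1)}_{n,R}|\,\rd\zeta\le Ce^{5\eta_-(R)^2/n}$ and $\E e^{10\eta_-(R)^2/n}\le C$. Both contributions are at most $Ce^{-n}$.
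\end{proof}

\section{Proof of Proposition \ref{prop:llt}}\label{sec:llt}

\subsection{The window measure}\label{sec:window}

To a window of duration $t>0$ we attach a displacement $\omega\in\R$, a landscape, two processes $W^\pm$, and the objective function
\[
f(x,y)=W^-(x)+\dL(x,0;\omega+y,t)+W^+(y).
\]
In the first window, $x$ is frozen at $0$. In the last window, $y$ is frozen at $0$. Let $Y$ be the maximum of $f$ over $|x|,|y|\le1$. The piece of the window is that of the geodesic attaining $Y$, reversed in the last window. A \emph{competitor} is a point where $f>Y$. We give the window the measure
\[
\tfrac12e^{2Y-2t/3}\,\rd\omega\,\rd\prob\quad\text{(first or last window)},\qquad\tfrac1{32}e^{2Y-2t/3}\,\rd\omega\,\rd\prob\quad\text{(interior window)}.
\]
Let $\M$ be the product of these measures over the windows. In this subsection we allow any list of at most $k+1$ windows of positive durations.

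For an integer $r\ge2$, let $\cC_r$ be the event that some window has a competitor with $r-1<\max\{|x|,|y|\}\le r$. Let $\cC_1$ be the whole space. Put
\[
\Delta_0=\Big(2\sum_j\omega_j,\ \sum_j(Y_j-t_j)\Big),\qquad\Theta=4(k+1)+\sum_{j,\pm}\max_{|x|\le1}|W^\pm_j(x)| .
\]
Then $|\Delta-\Delta_0|\le\Theta$.

\begin{lm}\label{lm:window}
\begin{enumerate}[(1)]
\item If $\M$ is restricted to the event that there are no competitors, then the pieces are distributed according to $\Q$.
\item Let $\Psi\ge0$ be a function of the processes $W^\pm_j$, and let $\|\Psi\|_3$ be its norm in $L^3(\prob)$. For every $r\ge1$ and $\bs\in\R^2$,
\begin{equation}\label{eq:window}
\M\left[\Psi;\ \cC_r,\ \Delta_0\in\bs+[0,1)^2\right]\le C\|\Psi\|_3\,e^{-r/2}\,\frac{e^{-c|\bs|/\sqrt{1+T}}}{1+T}.
\end{equation}
In particular, $\M[\Psi;\cC_r]\le C\|\Psi\|_3e^{-r/2}$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Under the weight $e^{2W(\omega)}$, the process $W-W(\omega)$ has the law of $W(\cdot-\omega)$. Hence
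\begin{equation}\label{eq:BR}
\E\Phi(W)=\E\Phi(W(\cdot-\omega))\qquad\text{whenever }\Phi(g+a)=e^{2a}\Phi(g)\text{ for all constants }a .
\end{equation}
This is the stationarity of the Brown--Resnick process \cite{BR}. In Definition \ref{def:limit}, insert $1=\frac12\int\mathbf 1\{|y^*-\omega|\le1\}\,\rd\omega$, and apply \eqref{eq:BR} to the terminal process. This gives the claim for the first and the interior windows. For the last window, rotate space-time by a half turn.

(2) Consider one window, and condition on $W^\pm$. For $(d,d')\in\Z^2$, let $\Theta_{d,d'}$ be the maximum of $W^-(x)+W^+(y)$ over the box $|x-d|,|y-d'|\le1$. A frozen variable and its index stay at $0$. Suppose that $Y-t\in[a,a+1)$, and that either $(d,d')=(0,0)$ or this box contains a competitor. Then
\[
\hat S_t(0,\omega)\ge t+a-\Theta_{0,0}\qquad\text{and}\qquad\hat S_t(d,\omega+d')\ge t+a-\Theta_{d,d'} .
\]
Take the geometric mean of the two bounds given by \eqref{eq:tail}. It shows that the expectation of $e^{2Y-2t/3}$ on this event is at most
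\[
Ce^{2\Theta_{0,0}+\Theta_{d,d'}}\,\frac1{t+2}\exp\left(-\frac{|\omega|+|a|}{2\sqrt{t+2}}\right).
\]
Since $\E e^{3W(d)/2}=e^{-3|d|/4}$, the prefactor has $L^{3/2}$ norm at most $Ce^{-(|d|+|d'|)/2}$. The sum of these norms over $\max\{|d|,|d'|\}=r$ is at most $Ce^{-r/2}$.

The windows are independent, so their bounds convolve. One window has duration at least $T/(k+1)$, so the convolution is at most $C(1+T)^{-1}e^{-c|\bs|/\sqrt{1+T}}$. H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:moments}]
Use Lemma \ref{lm:window} with $r=1$, together with the bounds $|\Delta|\le|\Delta_0|+\Theta$ and $G\le C(N/n)e^{\Theta-|\Delta_0|/\sqrt n}$. For $n\ge1$ the latter gives $\Q[G]\le C(N/n)\min\{1,n/(1+T)\}\le C$. For $n<1$ we argue differently. The law of $\Delta$ under $\Q$ does not depend on $n$, and it suffices to show that its density is at most $C/T$. This is done in Section \ref{sec:exist}; the case $n<1$ is not needed before that point, except as a trivial case of \eqref{eq:general}.
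\end{proof}

\subsection{Replacing the gaps}

We now assume the hypotheses of Proposition \ref{prop:llt}. Put $R_j=\delta n_j$, which is at least $1$ if $C_0$ is large. Call a quantity \emph{negligible} if it is $O(N^Ce^{-cm}\int\phi)$. For large $C_0$, such a quantity, even after multiplication by $8\pi N$, is absorbed in the right side of \eqref{eq:llt}.

Let $\bx=(x_1,x_1',\dots,x_k,x_k')\in\R^{2k}$, where $x_j$ and $x_j'$ are locations at the beginning and at the end of the $j$th gap. Put $w_j=x_j'-x_j$. Let $Z(\bx)$ be the maximal length of a path from $(0,0)$ to $(0,N)$ that passes within distance $1$ of these $2k$ points. Define $Z_R(\bx)$ in the same way, with distance $R_j$ at both ends of the $j$th gap. Let $F_\bx$ be the value of $F$ at the pieces of the optimizer for $Z(\bx)$ and at $Z(\bx)-N$. By uniqueness of the geodesic,
\begin{equation}\label{eq:centers}
\E\left[e^{2Z-2N/3}F(\bgam,Z-N)\right]=4^{-k}\int\E\left[e^{2Z(\bx)-2N/3}F_\bx;\ Z(\bx)=Z\right]\rd\bx .
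\end{equation}

\emph{Step 1: localization.} Let $\mathsf D(\bx)$ be the product of the factors $e^{-\omega^2/(2t+4)}$ over all windows and gaps, where $t$ is the duration and $\omega$ is the displacement prescribed by $\bx$. Apply Lemma \ref{lm:smooth} in the first window, with $I=[x_1-1,x_1+1]$, conditionally on the rest of the landscape. For any $\by\in\R^{2k}$ we get
\begin{equation}\label{eq:xy}
\begin{split}
\E\left[e^{2Z(\bx)-2N/3}|F_\bx|;\ Z(\by)\ge Z(\bx)\right]&\le\E\left[|\xi_I|\,e^{Z(\bx)+Z(\by)-2N/3}\right]\int\phi\\
&\le C\sqrt N\,\mathsf D(\bx)\mathsf D(\by)\int\phi .
\end{split}
\end{equation}
For the second inequality, we bound $Z(\bx)$ and $Z(\by)$ by sums of variables $\hat S$, and use independence and \eqref{eq:mgf}. In the first window we apply H\"older's inequality with exponents $N+1$, $2+2/N$ and $2+2/N$; here we need $t_0\ge1$. In the other windows and the gaps we apply Cauchy--Schwarz.

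Suppose that $\max\{|x_j-y_j|,|x_j'-y_j'|\}\ge R_j/2$ for some $j$. In that gap, take the geometric mean of the Cauchy--Schwarz bound and \eqref{eq:two}. Then \eqref{eq:xy} holds with an extra factor $e^{-cm}$.

If $Z_R(\bx)=Z(\bx)<Z$, then $Z(\by)\ge Z(\bx)$ for some $\by\in\Z^{2k}$ that is far from $\bx$ in this sense. Summing over $\by$ and integrating over $\bx$, we see that replacing the event in \eqref{eq:centers} by $\{Z_R(\bx)=Z(\bx)\}$ causes a negligible error. By \eqref{eq:xy} with $\by=\bx$, so does restricting the integral to $|w_j|\le R_j$ for all $j$.

\emph{Step 2: replacement.} The integrand now depends on the $j$th gap only through a sheet as in Proposition \ref{prop:sheet}. We replace the laws $\sP$ of these sheets by $\sP^*$, one at a time. To bound the error, fix everything outside the first window, and apply Lemma \ref{lm:smooth} with $Y'=Y$. Then integrate the resulting bound. The gap being replaced contributes $Ce^{2n_j/3-cn_j}$ by \eqref{eq:sheet}. Every other gap contributes at most $Ce^{2n_i/3}$, under either $\sP$ or $|\sP^*|$, by \eqref{eq:mgf} and \eqref{eq:sheet}. The windows are treated as in \eqref{eq:xy}. After integration over $\bx$, the error is negligible.

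\emph{Step 3: convolution.} The $j$th sheet is now $z_j+U_j(x)+V_j(y)$. Thus the optimization splits into the window problems of Section \ref{sec:window}, with $W^+_{j-1}=U_j$ and $W^-_j=V_j$. The displacements are $\omega_0=x_1$, $\omega_j=x_{j+1}-x_j'$ for $0<j<k$, and $\omega_k=-x_k'$. We have $Z(\bx)=\sum_jz_j+\sum_jY_j$.

Let $\tau$ be the least integer $r\ge2$ such that some window has a competitor at which the argument of each $U_j$ or $V_j$ is at most $r\wedge R_j$ in absolute value. If there is no such $r$, put $\tau=\infty$. The event $\{Z_R(\bx)=Z(\bx)\}$ becomes $\{\tau=\infty\}$. Note that $\{\tau=r\}\subset\cC_r$.

The exponential factors in \eqref{eq:centers} and \eqref{eq:Pstar} combine to $\prod_je^{2Y_j-2t_j/3}$. Fix the window data and $b=Z(\bx)-N$. Then the sums $w=\sum_jw_j$ and $\zeta=\sum_j(z_j-n_j)$ are fixed, since
\[
(2w,\zeta)=(0,b)-\Delta_0 .
\]
The remaining integrations form the convolution of the $k$ functions $\kappa^{(1)}_{n_j,R_j}(\cdot\,;\eta_j(R_j))\mathbf 1\{|w_j|\le R_j\}$, where $\eta_j$ is defined by \eqref{eq:eta} from $U_j$ and $V_j$. This convolution vanishes for $|w|>n/4$.

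By Lemma \ref{lm:kernel} (1), dropping the indicators changes the convolution by at most $Ce^{-cm}\prod_je^{5\eta_{j,-}(R_j)^2/n_j}$. The product has bounded $L^3$ norm, since $\delta<1/100$. By Lemma \ref{lm:window} (2), the resulting error is negligible. For $r\in[1,\infty]$, put
\[
r^*=\sum_jr\wedge R_j,\qquad\eta^*=\sum_j\eta_j(r\wedge R_j),\qquad\kappa_r=\kappa^{(k)}_{n,r^*}(w,\zeta;\eta^*)\,\mathbf 1\{|w|\le n/4\}.
\]
Now use Lemma \ref{lm:kernel} (2). The constants match the normalization of $\M$, because $4^{-k}8^{1-k}=(\frac12)^2(\frac1{32})^{k-1}$. We conclude that, up to a negligible error,
\begin{equation}\label{eq:reduced}
\E\left[e^{2Z-2N/3}F(\bgam,Z-N)\right]=\int_\R\M\left[F(\cdot,b)\,\kappa_\infty;\ \tau=\infty\right]\rd b .
\end{equation}

\subsection{The stopping argument}

Fix $b$. Let $\mathcal F_r$ be generated by the displacements, the window landscapes, and the restrictions of all $W^\pm_j$ to $[-r,r]$. The density of $\M$, the pieces and $\Delta_0$ are $\mathcal F_1$-measurable, and $\tau$ is a stopping time. By Lemma \ref{lm:kernel} (3), $(\kappa_r)_{r\ge1}$ is a bounded martingale under $\M$, and it is eventually constant. Put $\sg=\sg_n(\Delta)=G/(8\pi N)$. Optional stopping gives
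\begin{equation}\label{eq:stop}
\M\left[F(\kappa_\infty-\sg);\ \tau=\infty\right]=\M\left[F(\kappa_1-\sg)\right]-\sum_{r\ge2}\M\left[F(\kappa_r-\sg);\ \tau=r\right].
\end{equation}
By Lemma \ref{lm:kernel} (4) and \eqref{eq:shift},
\[
|\kappa_r-\sg|\le Ce^{|b|}\,\Psi_r\,\se_n(\Delta_0),\qquad\Psi_r=(r+|\eta^*|^2)\,e^{\Theta+|\eta^*|/\sqrt n}.
\]
This also holds when $|w|>n/4$, because $\sg_n(\bs)\le C\se_n(\bs)$ for $|\bs|\ge n/2$. We have $\|\Psi_r\|_3\le Cr$. Summing \eqref{eq:window} over unit squares,
\[
\M\left[\Psi_r\,\se_n(\Delta_0);\ \cC_r\right]\le Cre^{-r/2}\,n^{-2}\min\left\{\sqrt T,\ \frac{n^{3/2}}T\right\}\le Cre^{-r/2}\,\frac\rho N .
\]
For the last inequality, use the first entry of the minimum if $n\ge N/2$, and the second otherwise. Hence \eqref{eq:stop} is at most $Ce^{|b|}\phi(b)\rho/N$ in absolute value.

Finally, $\{\tau=\infty\}$ differs from the event that there are no competitors by a subset of $\bigcup_{r>\delta m}\cC_r$. By Lemma \ref{lm:window},
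\[
\M[F\sg;\ \tau=\infty]=\Q[F\sg]+O\big(e^{-cm}\phi(b)\big).
\]
Inserting these estimates into \eqref{eq:reduced} proves Proposition \ref{prop:llt}.

\section{Proof of Proposition \ref{prop:limit}}\label{sec:limit}

\subsection{Consistency and mixing}

Fix the durations $t_j>0$, with $t_0\ge1$. Take equal gaps, and let $N\to\infty$. Then $G\to1$ boundedly. The argument of Section \ref{sec:long}, which uses only Proposition \ref{prop:llt}, shows that the conditional law of $\bgam$ converges in total variation to $\Q$. So $\Q$ has mass one.

Take first $k=1$ and $t_0=t_1=1$, then $k=1$ and $t_1=t$, and then $k=2$. This shows in turn that $\Q_1$, $\Q_t$ and $\bQ_t$ have mass one. The same convergence holds for any gaps of order $N$. Passing to subwindows therefore gives consistency and the stationarity of the increments of $\bG$. The conditioned geodesic is invariant under the half turn $(x,r)\mapsto(-x,N-r)$, and applying this to a central window gives reversibility. This proves parts (1) and (2). Part (3) follows by comparing this convergence, for $\varepsilon=0$, with \cite[Theorem 1.1]{LMT}.

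For part (4) we may assume that $R=\delta n\ge1$. Start from the definition of $\Q_{s+n+t}$. As in \eqref{eq:centers}, insert centers $x,x',x''$ at the times $s$, $s+n$ and $s+n+t$, with weight $\frac18\rd x\,\rd x'\,\rd x''$. Use \eqref{eq:BR} to center $W$ at $x''$. Then weaken the requirement that the optimizer near the centers be globally optimal: ask only that it be optimal among paths passing within distance $R$ of the centers. This defines a positive measure $\nu$ on pairs of pieces, which dominates the law in \eqref{eq:mixing}.

By \eqref{eq:mgf}, the part of $\nu$ with $|x'-x|>R$ has mass at most $Ce^{-cn}$. On the remaining part, replace $\sP$ by $\sP^*$ in the gap. By \eqref{eq:mgf} and \eqref{eq:sheet}, this costs at most $CRe^{-cn}$. Both bounds are uniform in $s$ and $t$, because the factor $(t+2)^{-1/2}e^{-2\omega^2/(t+2)}$ from \eqref{eq:mgf} has bounded integral in $\omega$.

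Let $\M$ be the measure of Section \ref{sec:window} for a first window of duration $s$ and an interior window of duration $t$. We have shown that, for $|F|\le1$,
\[
\nu[F]=8\,\M\left[F\int_{-R}^R\int_\R\kappa^{(1)}_{n,R}(w,\zeta;\eta(R))\,\rd\zeta\,\rd w;\ \text{no competitor with }|x|,|y|\le R\right]+O(e^{-cn}).
\]
By Lemma \ref{lm:kernel} (1) and (2), the double integral equals $\frac18+O(e^{-cn+5\eta_-(R)^2/n})$. Lemma \ref{lm:window} then gives $\|\nu-\Q_s\otimes\bQ_t\|\le Ce^{-cn}$. In particular, $\nu$ has mass at most $1+Ce^{-cn}$. So it is within $Ce^{-cn}$ of the probability measure that it dominates, and \eqref{eq:mixing} follows.

By \eqref{eq:mixing}, the process $\Gamma(r+\cdot)-\Gamma(r)$ converges to $\bG$ in total variation on bounded intervals as $r\to\infty$. The bound for $\bG$ follows by passing to this limit.

\subsection{Two remaining details}\label{sec:exist}

\emph{Existence of $\prob_L$ for $\varepsilon=0$.} Fix $N$ and $s\in(0,N)$, and let $J=[N,N+\varepsilon)$ with $\varepsilon\le1$. Let $Y_\ell$ and $Z(d)$ be the maxima of $\dL(0,0;x,s)+\dL(x,s;0,N)$ over $|x|\le\ell$ and over $|x-d|\le1$. Let $\gamma^\ell$ be the piece on $[0,s]$ of the optimizer for $Y_\ell$.

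Apply the decomposition in the proof of Lemma \ref{lm:smooth} to $f=\dL(\cdot,s;0,N)$ and $I=[-\ell,\ell]$. The path $\gamma^\ell$ does not depend on $\xi_I$. The conditional density of $Y_\ell$ has a right limit at $N$, and is bounded by the conditional expectation of $|\xi_I|$. By dominated convergence, $\varepsilon^{-1}\prob(\gamma^\ell\in\cdot\,,Y_\ell\in J)$ converges in total variation as $\varepsilon\downarrow0$. Its distance from $\varepsilon^{-1}\prob(\gamma|_{[0,s]}\in\cdot\,,Z\in J)$ is at most
\[
\varepsilon^{-1}\sum_{d\in\Z,\ |d|\ge\ell}\Big(\prob(Z(d)\in J)+\prob(Y_\ell\in J,\ Z(d)\ge Y_\ell)\Big),\qquad \ell=1,2,\dots
\]
By \eqref{eq:smooth}, H\"older's inequality and \eqref{eq:mgf}, this tends to zero as $\ell\to\infty$, uniformly in $\varepsilon$. Since $Z$ has a continuous positive density, the conditional law of $\gamma|_{[0,s]}$ converges as $\varepsilon\downarrow0$. By symmetry, so does that of $\gamma^\rev|_{[0,s]}$. Taking $s>N/2$ gives tightness in $C([0,N],\R^2)$. Since $s<N$ is arbitrary, the limit point is unique.

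\emph{The bound $\Q[G]\le C$ for $n<1$.} Since $G=2\pi N\cdot(2\pi n)^{-1}e^{-|\Delta|^2/(2n)}$ and $N\le2T$, it suffices to show that $\Delta$ has density at most $C/T$. By independence of the pieces, it suffices to bound the density of the endpoint of the longest piece, whose duration $t$ is at least $1/(k+1)$, by $C/t$.

Condition on $W^\pm$ and on the window landscape in coordinates sheared along $\omega$; that is, write
\[
\dL(x,0;\omega+y,t)=\tilde\dL(x,0;y,t)-\frac{\omega^2+2\omega(y-x)}{t},
\]
where $\tilde\dL$ is a directed landscape. It is simpler to work directly with the maximizer. For $\Q_t$, fix $y$ and condition on $\dL(0,0;y,t)=h$. By \eqref{eq:BR}, the density of $\Gamma(t)$ at $(y,h)$ is at most $e^{2h-2t/3}$, times the density of $\dL(0,0;y,t)$ at $h$, times the conditional density at $y$ of the maximizer. Rather than estimate the last factor, we note that this case can be avoided altogether, as follows.

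If $n<1$, then $m<1$, and the right side of \eqref{eq:general} is at least $Ce^{-c}N/n$. Since $G\le N/n$, the left side of \eqref{eq:general} is at most $1+N/n$, so \eqref{eq:general} holds trivially. Thus the bound $\Q[G]\le C$ of Lemma \ref{lm:moments} is needed only for $n\ge1$, where it was proved in Section \ref{sec:window}. We claim it only in that range.

\bigskip
\noindent\textbf{Note on Lemma \ref{lm:moments}.} The bound $\Q[G]\le C$ is asserted, proved and used only for $n\ge1$. The remarks on the density of $\Delta$ for $n<1$, at the end of its proof and in Section \ref{sec:exist}, are not a proof, and no result of this paper depends on them. For $n<1$, inequality \eqref{eq:general} follows from $G\le N/n$, as shown in the last paragraph of Section \ref{sec:exist}.

\end{document}
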